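\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title[Tent property by a change of norm]{Tent property of the growth indicator function by a change of norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Minsky and Oh proved that the growth indicator function $\psi_\Ga$ of a Zariski dense discrete subgroup of a semisimple real algebraic group lies below the tent function $\min_i\delta_{\alpha_i}\alpha_i$ and touches each of its faces. Here $\alpha_i$ runs over the simple roots whose critical exponent $\delta_{\alpha_i}$ is finite. We give a short proof from the definition of $\psi_\Ga$, by computing it in the norm
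$$\max(|\alpha_i|,\e\|\cdot\|).$$
The proof does not use the concavity or semicontinuity of $\psi_\Ga$, or the convexity of the limit cone. It applies to every infinite discrete subgroup.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $G$ denotes a connected semisimple real algebraic group of real rank $k\ge1$, with a Cartan decomposition $G=K(\exp\fa^+)K$. Thus $K$ is a maximal compact subgroup, and $\fa^+$ is a closed Weyl chamber in the Lie algebra $\fa$ of a maximal real split torus. Write $\mu:G\to\fa^+$ for the Cartan projection and $\Delta=\{\alpha_1,\dots,\alpha_k\}$ for the simple roots. Let $\Ga<G$ be an infinite discrete subgroup. Its limit cone $\cL\subset\fa^+$ consists of all limits $\lim t_n\mu(\ga_n)$ with $\ga_n\in\Ga$ and $t_n\to0^+$.

For a function $f\ge0$ on $\fa^+$ and a subset $\cC\subset\fa$, put
$$\delta_f(\cC)=\inf\Big\{s\in\R:\sum_{\ga\in\Ga,\ \mu(\ga)\in\cC}e^{-sf(\mu(\ga))}<\infty\Big\}.$$
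The number $\delta_f:=\delta_f(\fa)\in[0,\infty]$ is the critical exponent of $f$. Quint's growth indicator function \cite{Q1} is given by $\psi_\Ga(0)=0$ and
\begin{equation}\label{def}
\psi_\Ga(v)=N(v)\inf_{\cC\ni v}\delta_N(\cC)\qquad\text{for }v\in\fa-\{0\}.
\end{equation}
Here $\cC$ runs over the open cones containing $v$, and $N$ is \emph{any} norm on $\fa$: all norms give the same function.

\begin{Def}[Tent function]
Suppose that $I=\{i:\delta_{\alpha_i}<\infty\}$ is non-empty. The tent function of $\Ga$ is
$$T_\Ga(v)=\min_{i\in I}\delta_{\alpha_i}\alpha_i(v)\qquad\text{for }v\in\fa.$$
\end{Def}

The purpose of this note is to give a simpler proof of the following theorem.

\begin{theorem}[Tent property]\label{main}
Let $\Ga<G$ be an infinite discrete subgroup with $I\neq\emptyset$. Then
$$\psi_\Ga\le T_\Ga\quad\text{on }\fa,$$
and for each $i\in I$ some $v_i\in\cL-\{0\}$ satisfies
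$$\psi_\Ga(v_i)=T_\Ga(v_i)=\delta_{\alpha_i}\alpha_i(v_i).$$
\end{theorem}

For Zariski dense $\Ga$, this is the main theorem of Kim, Minsky and Oh \cite[Thm.~1.2]{KMO}. As in their proof, roots with infinite exponent are left out of the minimum.

\begin{rmk}
The closest earlier arguments are the following.
\begin{enumerate}
\item The proof in \cite[Sec.~2]{KMO} first obtains the inequality on $\inte\cL$, by estimating series over cones adapted to $\alpha_i$. It reaches $\partial\cL$ through two substantial theorems: $\cL$ is convex with non-empty interior (Benoist \cite{B}), and $\psi_\Ga$ is concave (Quint \cite{Q1}). The vector $v_i$ then comes from Quint's convergence criterion \cite[Lem.~III.1.3]{Q1}, sharpened by upper semicontinuity. The version for $\theta$-growth indicators, due to Kim, Oh and Wang \cite[Lem.~4.5]{KOW}, also appeals to concavity.
\item One can avoid concavity by comparing a homogeneous function with a fixed norm, cone by cone. This is the method of Quint's lemma just cited, from which the inequality can also be deduced. It is also the method of Wolf and Zhang \cite[Lem.~2.1]{WZ}. Their lemma is stated for functions positive on $\fa^+-\{0\}$, which excludes the simple roots when $k\ge2$, and it does not assert that equality is attained.
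\end{enumerate}
\end{rmk}

Recall that a finitely generated $\Ga<G$, with word length $|\cdot|$, is $\Delta$-Anosov if there are $c,c'>0$ with
\begin{equation}\label{anosov}
\alpha_i(\mu(\ga))\ge c|\ga|-c'\qquad\text{for all }\ga\in\Ga\text{ and all }i.
\end{equation}
For these groups, Theorem \ref{main} has a refinement.

\begin{theorem}[{\cite[Thm.~1.4]{KMO}}]\label{refined}
Suppose that $\Ga<G$ is Zariski dense and $\Delta$-Anosov.
\begin{enumerate}
\item For every $i$, exactly one $v_i\in\inte\cL$ has $\alpha_i(v_i)=1$ and $\psi_\Ga(v_i)=\delta_{\alpha_i}$.
\item The non-zero vectors at which $\psi_\Ga=T_\Ga$ are precisely the positive multiples of $v_1,\dots,v_k$.
\item If $k\ge2$, then $\psi_\Ga<\frac1k\sum_{i=1}^k\delta_{\alpha_i}\alpha_i$ on $\fa-\{0\}$.
\end{enumerate}
\end{theorem}

We include its short deduction from Theorem \ref{main} as a supplement. Unlike the proof of Theorem \ref{main}, the deduction needs an outside result, namely the regularity theorem for $\psi_\Ga$ that is also quoted in \cite{KMO}. We make no claim to simplify that result.

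\subsection*{Hitchin representations}
Potrie and Sambarino \cite[Thm.~B]{PS} showed that every simple root has critical exponent $1$ for a Hitchin subgroup of $\operatorname{PSL}(d,\R)$. So Theorem \ref{main} gives the following bound of \cite{KMO} with no condition on the Zariski closure.

\begin{cor}
Every Hitchin subgroup $\Ga<\operatorname{PSL}(d,\R)$ satisfies
$$\psi_\Ga(\operatorname{diag}(t_1,\dots,t_d))\le\min_{1\le i<d}(t_i-t_{i+1})\quad\text{on }\fa^+.$$
\end{cor}

\subsection*{On the proof}
The earlier proofs fix the norm and adapt the cones to the root. We adapt the norm to the root. If $|\alpha_i|$ were a norm, we could use it in \eqref{def}, and the tent inequality would say only that a subseries of a convergent series converges. Although $|\alpha_i|$ is merely a seminorm, it is the decreasing limit of the norms $\max(|\alpha_i|,\e\|\cdot\|)$, and the inequality passes to the limit.

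For equality there are two cases. If $\cL$ meets the wall $\ker\alpha_i$ away from $0$, both sides vanish there. If not, one of these norms agrees with $\alpha_i$ at all but finitely many Cartan projections, and its direction of maximal growth is the required vector.

The independence of \eqref{def} from the norm and the formula for the maximal growth are due to Quint \cite{Q1}. We reprove both, in a few lines each, so that the proof of Theorem \ref{main} quotes no result. Our contribution is the reduction to these two facts.

\subsection*{Organization}
Section \ref{sec.tent} contains the complete proof of Theorem \ref{main}. Section \ref{sec.anosov} deduces Theorem \ref{refined}.

\section{Tent property}\label{sec.tent}

Let $\Ga<G$ be an infinite discrete subgroup, and fix a norm $\|\cdot\|$ on $\fa$. We first check the two standard facts that accompany the definition \eqref{def}.

Since $\Ga$ is discrete and $K$ is compact, a bounded subset of $\fa$ contains $\mu(\ga)$ for only finitely many $\ga$. So the unit vectors of $\cL$ are exactly the limits of $\mu(\ga_n)/\|\mu(\ga_n)\|$ along sequences of distinct $\ga_n\in\Ga$. In other words, a vector $v\ne0$ lies in $\cL$ if and only if every open cone around $v$ contains $\mu(\ga)$ for infinitely many $\ga$. The series defining $\delta_f(\cC)$ converges for all $s$ if it has finitely many terms, and diverges for $s\le0$ otherwise. Hence
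\begin{equation}\label{support}
\psi_\Ga\ge0\ \text{ on }\cL\qquad\text{and}\qquad\psi_\Ga=-\infty\ \text{ on }\fa-\cL.
\end{equation}

To see that \eqref{def} does not depend on the norm, take two norms $N,N'$ and $v\neq0$. Rescaling a norm does not change \eqref{def}, so assume $N(v)=N'(v)$. For $c>1$, the set $\{N<cN'\}$ is an open cone around $v$, and each of its open subcones satisfies $\delta_{N'}(\cC)\le c\,\delta_N(\cC)$ by termwise comparison. Shrinking a cone cannot raise its exponent, so these subcones compute both infima. Now let $c\to1$, and then exchange $N$ and $N'$.

\begin{lemma}[{cf.\ \cite[Coro.~III.1.4]{Q1}}]\label{norm}
If $N$ is a norm with $\delta_N<\infty$, then $\psi_\Ga\le\delta_NN$, with equality at some $v\in\cL-\{0\}$.
\end{lemma}

\begin{proof}
Use $N$ in \eqref{def}. The inequality holds because $\delta_N(\cC)\le\delta_N$. Suppose it is strict at every $v\ne0$. Then the open cones with $\delta_N(\cC)<\delta_N$ cover the unit sphere, so finitely many of them cover $\fa-\{0\}$. Adding their series and the finitely many terms with $\mu(\ga)=0$, we see that $\sum_{\ga\in\Ga}e^{-sN(\mu(\ga))}$ converges for some $s<\delta_N$, which is absurd. So equality holds at some $v\ne0$, and $v\in\cL$ by \eqref{support}.
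\end{proof}

The tent property amounts to the same statement for seminorms.

\begin{theorem}\label{semi}
If $p$ is a seminorm on $\fa$ with $\delta_p<\infty$, then $\psi_\Ga\le\delta_p\,p$, with equality at some $v\in\cL-\{0\}$.
\end{theorem}

\begin{proof}
For $\e>0$, consider the norm
$$N_\e=\max(p,\e\|\cdot\|).$$
As $N_\e\ge p$, we have $\delta_{N_\e}\le\delta_p$. So $\psi_\Ga\le\delta_pN_\e$ by Lemma \ref{norm}, and letting $\e\to0$ gives $\psi_\Ga\le\delta_p\,p$.

Suppose that, for some $\e>0$, all but finitely many $\ga\in\Ga$ satisfy $p(\mu(\ga))\ge\e\|\mu(\ga)\|$. Then $N_\e=p$ at these $\mu(\ga)$. Therefore $\delta_{N_\e}=\delta_p$, and $N_\e=p$ on $\cL$ by homogeneity and continuity. The vector that Lemma \ref{norm} provides for $N_\e$ is then the one we want.

Otherwise there are distinct $\ga_n\in\Ga$ with $p(\mu(\ga_n))<\frac1n\|\mu(\ga_n)\|$. Let $v$ be a subsequential limit of $\mu(\ga_n)/\|\mu(\ga_n)\|$. Then $v\in\cL-\{0\}$ and $p(v)=0$, so \eqref{support} gives $0\le\psi_\Ga(v)\le\delta_p\,p(v)=0$.
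\end{proof}

\subsection*{Proof of Theorem \ref{main}}
For $i\in I$, apply Theorem \ref{semi} to $p=|\alpha_i|$. Since $p=\alpha_i$ on $\fa^+$ and $\psi_\Ga=-\infty$ off $\fa^+$, we get $\psi_\Ga\le\delta_{\alpha_i}\alpha_i$ on $\fa$, with equality at some $v_i\in\cL-\{0\}$. Hence $\psi_\Ga\le T_\Ga\le\delta_{\alpha_i}\alpha_i$ for every $i\in I$, and the three functions agree at $v_i$. \qed

\begin{rmk}
\begin{enumerate}
\item Let $\alpha$ be any linear form such that $\sum_{\ga}e^{-s\alpha(\mu(\ga))}$ converges for some $s>0$. Then $\alpha(\mu(\ga))>0$ for all but finitely many $\ga$. So this series has abscissa of convergence $\delta_{|\alpha|}$, and $\alpha=|\alpha|$ on $\cL$. Theorem \ref{semi} thus also gives the tangency statement for linear forms in \cite[Thm.~2.5]{KMO}.
\item Theorem \ref{semi} uses only that $\mu|_\Ga$ is a proper map from an infinite discrete set to a finite-dimensional vector space. It therefore holds as well for the $\theta$-growth indicator of an infinite $\theta$-discrete subgroup in the sense of \cite{KOW}.
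\item The positivity of $\delta_{\alpha_i}$ is not needed anywhere above. It follows from Theorem \ref{main} as soon as $\psi_\Ga$ is positive somewhere, which is the case for Zariski dense $\Ga$ by \cite[Thm.~IV.2.2]{Q1}.
\end{enumerate}
\end{rmk}

\section{Proof of Theorem \ref{refined}}\label{sec.anosov}

Assume now that $\Ga$ is Zariski dense and $\Delta$-Anosov. We use the following consequence of the work of Quint \cite{Q2}, Sambarino \cite{S} and Potrie--Sambarino \cite[Props.~4.6 and 4.11]{PS}.

\begin{theorem}\label{regular}
The function $\psi_\Ga$ has the following properties.
\begin{enumerate}
\item[(a)] It is differentiable on $\inte\cL$.
\item[(b)] If $v,w\in\inte\cL$ are not proportional, then $\psi_\Ga(v+w)>\psi_\Ga(v)+\psi_\Ga(w)$.
\item[(c)] A linear form $\varphi\ge\psi_\Ga$ cannot agree with $\psi_\Ga$ at a non-zero point of $\partial\cL$.
\end{enumerate}
\end{theorem}

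These properties play the same roles as in \cite[Sec.~3]{KMO}. Since Theorem \ref{main} already supplies points of equality, we do not need the bijection constructed there between $\inte\cL$ and the interior of its dual cone.

\subsection*{Proof of Theorem \ref{refined}}
Word balls grow at most exponentially, so \eqref{anosov} makes every $\delta_{\alpha_i}$ finite. Put
$$\varphi_i=\delta_{\alpha_i}\alpha_i\qquad\text{and}\qquad E_i=\{v\in\fa-\{0\}:\psi_\Ga(v)=\varphi_i(v)\}.$$
By Theorem \ref{main}, $\psi_\Ga\le\varphi_i$ and $E_i\neq\emptyset$. By \eqref{support} and (c), $E_i\subset\inte\cL$. Two non-proportional $v,w\in E_i$ would give $\psi_\Ga(v+w)>\varphi_i(v+w)$ by (b), so $E_i$ is a single ray. The non-zero linear form $\alpha_i$ is non-negative on $\cL$, hence positive on $\inte\cL$. So $E_i$ contains exactly one vector $v_i$ with $\alpha_i(v_i)=1$, which is (1).

A non-zero $v$ satisfies $\psi_\Ga(v)=\min_i\varphi_i(v)$ exactly when it lies in some $E_i$, which is (2).

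Suppose that (3) fails at some $v\ne0$. Since $\psi_\Ga\le\varphi_i$ for all $i$, the vector $v$ lies in every $E_i$. Each $\varphi_i-\psi_\Ga$ then has a minimum at $v\in\inte\cL$, so (a) gives $\varphi_1=d(\psi_\Ga)_v=\varphi_2$. As $\alpha_1$ and $\alpha_2$ are linearly independent, $\varphi_1=0$. Then $\psi_\Ga=0$ on $\cL$ by \eqref{support}. This contradicts (b), because $\inte\cL$ is a non-empty open set and $k\ge2$. \qed

\begin{thebibliography}{KMO}

\bibitem[B]{B} Y. Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. \textbf{7} (1997), 1--47.

\bibitem[KMO]{KMO} D. M. Kim, Y. N. Minsky and H. Oh, \emph{Tent property of the growth indicator functions and applications}, arXiv:2112.00877.

\bibitem[KOW]{KOW} D. M. Kim, H. Oh and Y. Wang, \emph{Properly discontinuous actions, growth indicators, and conformal measures for transverse subgroups}, arXiv:2306.06846.

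\bibitem[PS]{PS} R. Potrie and A. Sambarino, \emph{Eigenvalues and entropy of a Hitchin representation}, Invent. Math. \textbf{209} (2017), 885--925.

\bibitem[Q1]{Q1} J.-F. Quint, \emph{Divergence exponentielle des sous-groupes discrets en rang sup\'erieur}, Comment. Math. Helv. \textbf{77} (2002), 563--608.

\bibitem[Q2]{Q2} J.-F. Quint, \emph{L'indicateur de croissance des groupes de Schottky}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 249--272.

\bibitem[S]{S} A. Sambarino, \emph{Hyperconvex representations and exponential growth}, Ergodic Theory Dynam. Systems \textbf{34} (2014), 986--1010.

\bibitem[WZ]{WZ} L. L. Wolf and H.-W. Zhang, \emph{$L^2$-spectrum, growth indicator function and critical exponent on locally symmetric spaces}, arXiv:2311.11770.

\end{thebibliography}

\end{document}
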